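# Contractive, locally conservative and maximum principle preserving time implicit DGSEM of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct time implicit discontinuous Galerkin spectral element (DGSEM) schemes of arbitrary order in space and time for scalar conservation laws in multiple space dimensions. For any time step, they are locally conservative and keep every nodal value within the bounds of the data. The Lagrange multiplier of the bounds enters the numerical flux through its discrete gradient. For linear advection, we prove that the scheme is uniquely solvable and is a contraction in a discrete $H^{-1}$ norm, on every Cartesian grid and for every time step. We deduce the optimal $L^2$ error estimate $O(h^{p+1})$ for degrees $p\ge2$, with no assumption on the set where the solution touches its bounds, and a rate for discontinuous data that tends to the best possible one as $p$ grows. Error estimates are also proved for smooth solutions of nonlinear equations. On unstructured grids, the construction gives a strict contraction, which converges to a unique high-order steady state independent of the time step.

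## 1. Introduction

This work concerns the scalar conservation law in $d\ge1$ space dimensions

$$\partial_tu+\nabla\cdot\mathbf f(u)=0\ \text{ in }\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega, \tag{1}$$

with $\Omega=(\mathbb R/\mathbb Z)^d$, except in section 6. Our main case is the linear flux $\mathbf f(u)=\mathbf cu$, where $c_i\ge0$ after reflecting the axes. Entropy solutions obey the maximum principle: given $m<M$,

$$m\le u_0\le M\quad\Longrightarrow\quad m\le u(\cdot,t)\le M\quad\text{for all } t>0. \tag{2}$$

A monotone finite volume scheme with backward Euler time stepping has four properties for every time step. It is locally conservative, it satisfies (2), it is uniquely solvable, and it is nonexpansive. The last property allows local errors to be summed and controls the iteration towards a steady state. Such schemes are only first-order accurate. We ask whether all four properties can be kept at high order, and we work with the discontinuous Galerkin spectral element method (DGSEM) [1].

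In one space dimension, the backward Euler discontinuous Galerkin (DG) scheme keeps the cell averages within bounds when the time step is large enough. This was proved by Qin and Shu [2], and by Milani, Renac and Ruel [3] for the DGSEM. The scaling limiter [4] then enforces the bounds at the nodes. The property is lost in several dimensions [3,5]. The remedy in [3] is to limit the fluxes towards a low-order scheme; it is first order in time, and its accuracy is assessed numerically. Renac [6] proves well-posedness for nonlinear fluxes with a first-order graph viscosity, and limiters for high-order implicit time stepping are given in [7,8]. For locally conservative limiters, accuracy results typically concern a single application [4,9] or give the global order $1/2$ [10]; see the survey [11]. The difficulty is that a limiter may amplify the errors of earlier steps.

Another approach imposes the bounds through a variational inequality [12–15] or an $L^2$ projection [16]. These formulations can be nonexpansive, which leads to error estimates [12,13,16]. The multiplier then acts as a source term, and at most the total mass is conserved. Local conservation may be added as a constraint [15], or obtained by optimizing over fluxes [17] or flux potentials [18]. We are not aware of a published high-order scheme that is locally conservative, preserves the bounds, and is proved to be nonexpansive or to converge at the optimal order.

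In the present work, the multiplier $\pi$ of the bounds acts as a pressure: we discretize the flux $\mathbf f(u)-\nabla\pi$. The ingredients have precedents. Least-squares flux corrections appear in [17,18], pressures enforce density constraints in congestion models [19], and the $H^{-1}$ monotonicity of nonlinear diffusion is due to Brezis [20]. Our observation is that the discrete gradient can be chosen so that the *high-order advection operator* is monotone in the same discrete $H^{-1}$ product as the constraint. With Radau IIA time stepping, this gives the following results.

- For linear advection, the four properties hold for all orders in space and time, all Cartesian grids and all time steps (Theorem 3.1).
- The $L^2$ error is $O(h^{p+1})$ for smooth data and $p\ge2$, at any fixed CFL number and with $p+2$ stages (Theorem 4.1). For data of bounded variation, the order is $\frac12-\frac{3}{2p+2}$ (Theorem 4.2).
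- For smooth solutions of nonlinear equations, the order is $p+1$ without sonic points and $p$ in general (Theorem 5.1).
- On unstructured grids with inflow conditions, the scheme is a strict contraction and has a unique steady state, of order at least $p-\frac12$ (Theorem 6.1).

Section 2 introduces the discrete operators and section 3 the scheme. Error estimates are derived in section 4. Sections 5 and 6 treat nonlinear fluxes and unstructured grids, and section 7 lists what remains open.

## 2. The DGSEM discretization in space

### 2.1. Discrete derivatives

The grid is a product of $d$ partitions of the circle, with cells $\kappa$ and largest step $h$. Estimates involving a constant $C$ assume that the ratio of the largest to the smallest step is bounded. Constants never depend on $h$ or on the time steps. We write $\|\cdot\|$, $\|\cdot\|_{-1}$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^{-1}$ and $L^\infty$, and $\bar v$ for the mean of $v$ over $\Omega$.

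Let $V_h$ be the space of functions that are polynomials of degree $p\ge1$ in each variable on each cell. Its elements are identified with their values at the Gauss–Lobatto nodes. Products and nonlinear functions of them are formed node by node. We denote nodal interpolation by $I_h$ and the projection onto cell averages by $\Pi$. The Gauss–Lobatto rule is exact up to degree $2p-1$. It defines a product $(\cdot,\cdot)_h$ whose norm $\|\cdot\|_h$ is equivalent to $\|\cdot\|$ on $V_h$.

Let $\xi_k,\omega_k,\ell_k$, $0\le k\le p$, be the nodes, weights and Lagrange polynomials on $[-1,1]$, and let $D_{kl}=\ell_l'(\xi_k)$. In one dimension, let $V_j^k$ be the nodal values of $v$ in cell $j$. By summation by parts, the upwind derivative $B$ and its adjoint for $(\cdot,\cdot)_h$ are

$$(Bv)_j^k=\frac2{\Delta x_j}\Big(\sum_lD_{kl}V_j^l+\frac{\delta_{k0}}{\omega_0}(V_j^0-V_{j-1}^p)\Big),\qquad (B^*v)_j^k=-\frac2{\Delta x_j}\Big(\sum_lD_{kl}V_j^l+\frac{\delta_{kp}}{\omega_p}(V_{j+1}^0-V_j^p)\Big). \tag{3}$$

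Applying them along the lines of nodes in direction $i$ defines $B_i$ and $B_i^*$. When $f_i'\ge0$, the semi-discrete upwind DGSEM reads $u_h'+F(u_h)=0$, where

$$F(v)=\sum_{i=1}^dB_if_i(v).$$

Let $[v]$ denote a jump, and $(\cdot,\cdot)_i$ the quadrature over the faces normal to direction $i$. The following properties are read from (3).

- **(P1)** Operators in different directions commute. Both $B_i$ and $B_i^*$ vanish on constants. The cell average of $B_iv$ is the difference of the averages of the upwind traces of $v$ on two opposite faces, divided by $\Delta x_i$.
- **(P2)** $((B_i+B_i^*)v,w)_h=([v],[w])_i$. In particular, $(B_iv,v)_h\ge0$.
- **(P3)** If $a$ is Lipschitz, the commutators of $B_i$ and $B_i^*$ with multiplication by $a$ have norm at most $C\|\nabla a\|_\infty$. The face terms commute exactly.
- **(P4)** In one dimension, $\|Bv\|^2_{L^2(\kappa)}$ is equivalent to $\|v'\|_{L^2(\kappa)}^2+h^{-1}[v]^2$, with the jump taken at the left end of $\kappa$. The same holds for $B^*$ with the right end. Indeed, $v'$ has degree at most $p-1$, while $\ell_0$ and $\ell_p$ have degree exactly $p$.

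### 2.2. A discrete $H^{-1}$ norm

Let $L=\sum_iB_iB_i^*$, which is the local DG form of $-\Delta$ [21]. By (P4), its kernel consists of the constants, and its range is $V_h^0=\{v\in V_h:\bar v=0\}$. On $V_h^0$ we set

$$\langle v,w\rangle_*=(L^{-1}v,w)_h,\qquad \|v\|_*=\sup_{w}\frac{(v,w)_h}{|w|_L},\qquad |w|_L^2=\sum_i\|B_i^*w\|_h^2,$$

so that $\|v\|_*^2=\langle v,v\rangle_*$ and $\|B_iv\|_*\le\|v\|_h$. We use the Poincaré inequality and the standard inverse inequality in the forms

$$\|g\|_{-1}\le Ch\|g\|+\|\Pi g\|\quad(g\in L^2),\qquad h\|v\|\le C\|v\|_{-1}\quad(v\in V_h). \tag{4}$$

**Lemma 2.1.** *The norms $\|\cdot\|_*$ and $\|\cdot\|_{-1}$ are equivalent on $V_h^0$, uniformly in $h$.*

*Proof.* By (P4), $|w|_L$ is equivalent to the broken $H^1$ seminorm with jump terms. Averaging the nodal values of $w$ at the interfaces gives a continuous $\tilde w\in V_h$ such that $\|w-\tilde w\|+\|w-\Pi w\|+h\|\nabla\tilde w\|\le Ch|w|_L$ [22]. For $v\in V_h^0$,

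$$(v,w)_h=(v,w-\Pi w)_h+(v,\Pi w-\tilde w)+(v,\tilde w)\le C(h\|v\|+\|v\|_{-1})|w|_L,$$

and (4) gives $\|v\|_*\le C\|v\|_{-1}$. Conversely, $\|v\|_h^2\le\|v\|_*|v|_L$ implies $h\|v\|\le C\|v\|_*$. For $\phi\in H^1$ we have $|\Pi\phi|_L\le C\|\nabla\phi\|$. Hence $(v,\phi)=(v,\phi-\Pi\phi)+(v,\Pi\phi)_h\le C\|v\|_*\|\nabla\phi\|$. ∎

## 3. Time implicit discretization with bounds

### 3.1. Space-time discretization

Let $0<\theta_1<\dots<\theta_s=1$ and $b_j>0$ be the nodes and weights of the Radau rule on $[0,1]$, which is exact up to degree $2s-2$. Set $\Delta t_n=t_{n+1}-t_n$, $\Delta t=\max_n\Delta t_n$ and $t_{n,j}=t_n+\theta_j\Delta t_n$. Let $K_h$ be the set of $v\in V_h$ whose nodal values lie in $[m,M]$.

Given $u_h^n\in K_h$, we look for a $V_h$-valued polynomial $U(\theta)$ of degree at most $s$, with $U(0)=u_h^n$ and stages $U_j=U(\theta_j)$, and for multipliers $\pi_j\in V_h$. They satisfy, for $1\le j\le s$,

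$$\frac{U'(\theta_j)}{\Delta t_n}+\sum_{i=1}^dB_i\big(f_i(U_j)+B_i^*\pi_j\big)=0,\qquad U_j\in K_h, \tag{5a}$$

and, at each node,

$$\pi_j\ge0\ \text{ if }U_j=M,\qquad \pi_j\le0\ \text{ if }U_j=m,\qquad \pi_j=0\ \text{ otherwise}. \tag{5b}$$

We then set $u_h^{n+1}=U_s$. Without the constraint, this is the Radau IIA method, and $s=1$ gives the backward Euler DGSEM of [3]. The scheme has no parameter and couples only cells that share a face.

### 3.2. The monotone operator framework

We first study (5) in an abstract form. Let $V$ be a Euclidean space, $L$ a symmetric positive semidefinite operator with range $V^0$, and $\langle v,w\rangle_*=(L^{-1}v,w)$ on $V^0$. Let $K\subset V$ be a closed convex polyhedron, $u^0\in K$, and $\mathcal K=K\cap(u^0+V^0)$. For a continuous $F(t,\cdot):V\to V^0$, consider

$$\frac{U'(\theta_j)}{\Delta t_n}+F(t_{n,j},U_j)+L\pi_j=0,\qquad U_j\in K,\qquad(\pi_j,v-U_j)\le0\quad\forall v\in K. \tag{6}$$

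These equations force $U'$ to take values in $V^0$, so $U_j\in\mathcal K$. The normal cone of $\mathcal K$ is that of $K$ plus $\ker L$. Thus (6) is equivalent to

$$U_j\in\mathcal K,\qquad\Big\langle\frac{U'(\theta_j)}{\Delta t_n}+F(t_{n,j},U_j),\,v-U_j\Big\rangle_*\ge0\quad\forall v\in\mathcal K. \tag{7}$$

Recall that a variational inequality with a continuous operator on a nonempty closed convex set in finite dimension has a solution if the set is bounded. It has exactly one solution if the operator is strongly monotone [23, Ch. I]. The key assumption is that, for some $\gamma\in\mathbb R$,

$$\langle F(t,v)-F(t,w),v-w\rangle_*\ge\gamma\|v-w\|_*^2\qquad\forall v,w\in\mathcal K. \tag{8}$$

We set $\gamma_-=\max(-\gamma,0)$. The next lemma adapts the theory of algebraically stable Runge–Kutta methods [24] to (7). Its constants depend only on $s$.

**Lemma 3.1.** *Assume (8) and $\gamma_-\Delta t\le1/4$.*

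*(a) The stages exist and are unique.*

*(b) The difference $e^n$ of two solutions in $\mathcal K$ satisfies $\|e^{n+1}\|_*\le(1+C\gamma_-\Delta t_n)\|e^n\|_*$. If $\gamma\ge0$, then $(1+2b_s\gamma\Delta t_n)\|e^{n+1}\|_*^2\le\|e^n\|_*^2$.*

*(c) Let $1\le q\le s$, $v\in C^{q+1}([0,T];\mathcal K)$, and $R=\sup_t\|v'+F(t,v)\|_*+\Delta t^q\sup_t\|v^{(q+1)}\|_*$. Up to time $T$,*

$$\|U_j-v(t_{n,j})\|_*\le Ce^{C\gamma_-T}\big(\|u^0-v(0)\|_*+TR\big).$$

*If $\gamma>0$, we also have $\|u^n-v(t_n)\|_*\le\|u^0-v(0)\|_*+CR/\gamma$.*

*Proof.* Let $e(\theta)$ be a $V^0$-valued polynomial of degree at most $s$. Set $e_j=e(\theta_j)$, $\beta_j=b_j/\theta_j$ and $|e|^2=\sum_j\beta_j\|e_j\|_*^2$. The Radau rule overestimates the integral of $\theta^{2s-1}$, since it vanishes on the nonpositive polynomial $(\theta-1)\prod_{j<s}(\theta-\theta_j)^2$. The coefficient of $\theta^{2s-1}$ in $\langle e',e\rangle_*$ is nonnegative, so

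$$\sum_jb_j\langle e'(\theta_j),e_j\rangle_*\ge\tfrac12\|e(1)\|_*^2-\tfrac12\|e(0)\|_*^2. \tag{9}$$

If $e(0)=0$, the rule is exact for $\langle e',e\rangle_*/\theta$ and for $\|e\|_*^2/\theta^2$. Integrating by parts,

$$\sum_j\beta_j\langle e'(\theta_j),e_j\rangle_*=\tfrac12\|e(1)\|_*^2+\tfrac12\sum_j\frac{b_j}{\theta_j^2}\|e_j\|_*^2\ge\tfrac12|e|^2. \tag{10}$$

With the weights $\beta_j$, the operator in (7) is therefore strongly monotone on $\mathcal K^s$, which proves (a). For general $e(0)$, linearity shows that the left side of (10) is at least $\frac12|e|^2-C\|e(0)\|_*|e|$.

For (c), let $W(\theta)$ interpolate $v(t_n+\theta\Delta t_n)$ at $0,\theta_1,\dots,\theta_s$, and set $e=U-W$. Taylor's formula gives $\|W'(\theta_j)/\Delta t_n+F(t_{n,j},W(\theta_j))\|_*\le CR$. Testing (7) with $W(\theta_j)$ and using (8), we get

$$\langle e'(\theta_j),e_j\rangle_*\le\Delta t_n\big(-\gamma\|e_j\|_*^2+CR\|e_j\|_*\big). \tag{11}$$

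Summing with the weights $\beta_j$ gives $|e|\le C(\|e(0)\|_*+\Delta t_nR)$. Summing with the weights $b_j$, and using (9) and this bound, gives

$$\|e(1)\|_*\le(1+C\gamma_-\Delta t_n)\|e(0)\|_*+C\Delta t_nR.$$

The first estimate follows by induction. If $\gamma>0$, then (9), (11) and Young's inequality give $(1+b_s\gamma\Delta t_n)\|e(1)\|_*^2\le\|e(0)\|_*^2+C\Delta t_nR^2/\gamma$. Hence $\|e(1)\|_*\le\max(\|e(0)\|_*,CR/\gamma)$, which proves the second estimate.

Finally, the difference of two solutions satisfies (11) with $R=0$. The same argument and (9) give (b). ∎

### 3.3. Maximum principle and contraction

**Theorem 3.1.** *Let $p,s\ge1$ and $u_h^0\in K_h$. The Cartesian grid and the time steps are arbitrary.*

*(a) For every continuous flux, the scheme (5) has a solution. Every solution satisfies the maximum principle at all nodes and stages, and is locally conservative:*

$$u_h^{n+1}=u_h^n-\Delta t_n\sum_iB_i\sum_jb_j\big(f_i(U_j)+B_i^*\pi_j\big). \tag{12}$$

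*(b) For $\mathbf f(u)=\mathbf cu$, the stages are unique. They are those of the unconstrained DGSEM whenever the latter lie in $K_h$. Any two solutions with the same mean satisfy*

$$\|u_h^{n+1}-\tilde u_h^{n+1}\|_*\le\|u_h^n-\tilde u_h^n\|_*.$$

*Proof.* The scheme is (6) with $K=K_h$. The set $\mathcal K$ is compact, so (7) has a solution. Identity (12) follows from $U(1)-U(0)=\sum_jb_jU'(\theta_j)$. By (P1), it is a flux balance on each cell.

For (b), the operator $F=A=\sum_ic_iB_i$ commutes with every $B_l$. Let $e=L\phi$ and $g_l=B_l^*\phi$. Then, by (P2),

$$\langle Ae,e\rangle_*=\sum_l(AB_lg_l,\phi)_h=\sum_l(B_lAg_l,\phi)_h=\sum_l(Ag_l,g_l)_h\ge0.$$

Thus (8) holds with $\gamma=0$, and Lemma 3.1 applies. Admissible unconstrained stages solve (5) with $\pi_j=0$. ∎

The flux through a face in (12) involves only the two adjacent cells. It equals the DGSEM flux unless one of their nodes is at a bound.

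**Remark 3.1 (Choice of the norm).** Suppose that $S:K_h\to K_h$ preserves the mean and is nonexpansive for $\|\cdot\|_h$ on all pairs. If $k$ is a constant and $v,v+k\in K_h$, then $S(v+k)-S(v)$ has mean $k$ and norm at most $|k|$, so it equals $k$. Taking $k=M-\max v$ shows that the largest nodal value cannot increase. This is Harten's obstruction to high order [11]. Restricting to pairs with equal means avoids it. In $L^2$, that restriction leads to a global redistribution of mass [16], whereas in $H^{-1}$ it leads to the local flux $B_i^*\pi$.

### 3.4. Solution of the discrete problem

For a linear flux, (5) can be solved by the Douglas–Rachford iteration [25]. Fix $\nu>0$, and let $\operatorname{clip}$ truncate nodal values to $[m,M]$. Starting from any $Z\in V_h^s$, repeat the following steps.

1. Solve $U'(\theta_j)/\Delta t_n+AU_j+\nu L(U_j-Z_j)=0$ for $1\le j\le s$, with $U(0)=u_h^n$.
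2. Replace $Z_j$ by $Z_j+\operatorname{clip}(2U_j-Z_j)-U_j$.

Step 1 is a linear implicit advection-diffusion step with a fixed matrix. The operator $A+\nu L$ is a Kronecker sum of one-dimensional operators, as in [3].

**Lemma 3.2.** *For every $\Delta t_n$ and $\nu$, the iterates $U_j$ converge to the stages of (5).*

*Proof.* Let $(U^\star,\pi^\star)$ solve (5). Then $Z^\star=U^\star-\pi^\star/\nu$ is a fixed point. Equip $V_h^s$ with the product $\sum_j\beta_j(\cdot,\cdot)_h$, and set $e=U-U^\star$ and $y=Z-Z^\star$. We have $e_j\in V_h^0$. Testing step 1 with $\beta_jL^{-1}e_j$ and using (10) gives $(e,y-e)\ge\varepsilon\|e\|^2$ for some $\varepsilon>0$. This shows that step 1 is uniquely solvable and that $\|2e-y\|^2\le\|y\|^2-4\varepsilon\|e\|^2$.

Step 2 reads $Z\leftarrow\frac12Z+\frac12(2\operatorname{clip}-I)(2U-Z)$, and $2\operatorname{clip}-I$ is nonexpansive. So $\|y\|^2$ decreases by at least $2\varepsilon\|e\|^2$ at each iteration, and $e\to0$. ∎

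## 4. Error estimates

Lemma 3.1(c) reduces the error analysis to finding a function in $\mathcal K$ with a small residual. The nodal interpolant has an $H^{-1}$ residual of order $p+1$, which is one order short after the inverse inequality. A superconvergent correction of the type used in [26] gains one order, but it violates the bounds by $O(h^{p+1})$. We will remove this violation by moving mass over distances of order $h^{2/3}$.

From now on, $h$ is small enough and $m<\bar u_0<M$; otherwise the solution is constant. The flux is smooth, and it may be nonlinear up to Lemma 4.5.

### 4.1. Consistency and rescaling

Set $E_i(g)=B_iI_hg-I_h\partial_ig$ and $|g|_{k,h}^2=\sum_\kappa|\kappa|\sup_\kappa|\nabla^kg|^2$. Recall that $\|g-I_hg\|\le Ch^k|g|_{k,h}$ for $1\le k\le p+1$.

**Lemma 4.1.** *Let $g$ be smooth.*

*(a) $\|E_i(g)\|_{-1}\le C\big(h^{p+1}|g|_{p+1,h}+h^{2p}|g|_{2p+1,h}\big)$.*

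*(b) For $p\ge2$ there is a polynomial $r$ of degree at most $p$, independent of $g$, with the following property. Let $r_i\in V_h$ equal $(\Delta x_i/2)^{p+1}r(\xi)$, where $\xi$ is the reference coordinate in direction $i$. Then, for $l\ne i$,*

$$\|g-I_hg\|_{-1}+\|r_ig\|_{-1}+\|B_l(r_ig)\|_{-1}+\|E_i(g)+B_i(r_i\partial_i^{p+1}g)\|_{-1}\le C_gh^{p+2}.$$

*Proof.* Since $I_hg$ is continuous, $E_i(g)=\partial_iI_hg-I_h\partial_ig$. It is bounded on $\kappa$ by $Ch^p\sup_\kappa|\nabla^{p+1}g|$. Along each line of nodes, its average is the quadrature error for $\partial_ig$, which is at most $Ch^{2p}\sup_\kappa|\nabla^{2p+1}g|$. Now (4) gives (a).

For (b), let $N(\xi)=\prod_k(\xi-\xi_k)/(p+1)!$. The interpolation error formula gives, at the nodes,

$$E_i(g)=-(\Delta x_i/2)^pN'(\xi_k)\,\partial_i^{p+1}g+O(h^{p+1}).$$

We look for $r$ with $r(1)=0$ and $r'(\xi_k)+\delta_{k0}r(-1)/\omega_0=N'(\xi_k)$ for all $k$. Given $r(1)=0$, the latter conditions amount to

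$$-\int_{-1}^1ry'=\sum_k\omega_kN'(\xi_k)y(\xi_k)\quad\text{for all } y \text{ of degree at most }p.$$

Since $p+1\le2p-1$, the right side for $\deg y\le1$ equals $\int N'y=-y'\int N=0$. These conditions therefore prescribe the moments of $r$ up to degree $p-1$ and imply $\int r=0$. The condition $r(1)=0$ fixes the last Legendre coefficient.

The four functions in (b) are now $O(h^{p+1})$ pointwise, and their cell averages are $O(h^{p+2})$. For the first one, this follows from the exactness of the quadrature. For the next two, it follows from $\int r=0$ and $B_l(r_ig)=r_i(\partial_lg+O(h))$. For the last one, $B_i(r_i\partial_i^{p+1}g)$ has zero cell averages because $r(1)=0$. We conclude with (4). ∎

**Lemma 4.2.** *Let $w:[0,T]\to V_h$ be smooth, with nodal values in $[m-\zeta,M+\zeta]$ and $|\bar w-\bar u_h^0|\le\zeta$. Assume that $\varepsilon:=2\zeta/\min(\bar u_h^0-m,M-\bar u_h^0)\le1$. Then $v=\bar u_h^0+(1-\varepsilon)(w-\bar w)$ takes values in $\mathcal K$, and for $k\ge1$,*

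$$\|v-w\|_\infty\le C\zeta,\qquad\|v'+F(v)\|_*\le C\big(\|w'+F(w)\|_{-1}+\zeta\big),\qquad\|v^{(k)}\|_*\le C\|w^{(k)}\|_{-1}.$$

*Proof.* At the nodes, $v-m=\varepsilon(\bar u_h^0-m)+(1-\varepsilon)(w-m+\bar u_h^0-\bar w)\ge0$. The upper bound is similar, and $\bar v=\bar u_h^0$. With $\tau=w'+F(w)$,

$$v'+F(v)=(1-\varepsilon)(\tau-\bar\tau)+\sum_iB_i\big(f_i(v)-(1-\varepsilon)f_i(w)\big).$$

The argument of each $B_i$ is $O(\zeta)$. The estimates follow from Lemma 2.1 and $\|B_ig\|_*\le\|g\|_h$. ∎

### 4.2. Lifting a nonnegative function

The first lemma shows that a smooth nonnegative function rarely doubles over a short distance. It is related to the higher-order Glaeser inequalities of [27].

**Lemma 4.3.** *Let $k\ge1$ and $0<\delta\le1$. Let $g\in C^{k+1}(\mathbb R)$ be nonnegative, with $|g^{(k)}|\le1$ and $|g^{(k+1)}|\le1$. Then*

$$\int_0^1\mathbf 1_{\{g(t+\delta)>2g(t)\}}\,|g^{(k)}(t)|\,dt\le C_k\delta.$$

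*Proof.* Let $I$ be an interval on which $\max|g^{(k)}|\le3\min|g^{(k)}|$. A finite difference of order $k$ gives $|I|^k\max_I|g^{(k)}|\le C\max_Ig$. By interpolation, $|I|\max_I|g'|\le C_0\max_Ig$, with $C_0=C_0(k)$. Set $N=2C_0+1$.

The points where $|g^{(k)}|<2N\delta$ contribute at most $2N\delta$. Let $t$ be any other point with $g(t+\delta)>2g(t)$. On $I=[t-N\delta,t+\delta]$, the function $|g^{(k)}|$ lies between $\frac12|g^{(k)}(t)|$ and $\frac32|g^{(k)}(t)|$. If $g'$ had no zero in $I$, then $g$ would increase there, and

$$g(t+\delta)-g(t)\le\frac{C_0}{N+1}\,g(t+\delta)\le\frac12g(t+\delta),$$

a contradiction. So $t$ is within $N\delta$ of a zero $z\in[-1,2]$ of $g'$, and $|g^{(k)}(t)|\le2|g^{(k)}(z)|$. These points contribute at most $4N\delta\sum_z|g^{(k)}(z)|$.

Let $z_1<\dots<z_n$ be zeros of $g'$ in $[-1,2]$. By Rolle's theorem, $g^{(k)}$ vanishes in $[z_j,z_{j+k-1}]$. Hence $|g^{(k)}(z_j)|\le z_{j+k-1}-z_j$ for $j\le n-k+1$. The sum over $z$ is thus at most $4(k-1)$. ∎

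**Lemma 4.4.** *Let $p\ge2$, $\Lambda>0$ and $\delta=h^{2/3}$. Let $w\in C^{p+3}(\Omega)$ be nonnegative, and set $\eta=\sum_{k=1}^{p+1}|\nabla^kw|$. Partition $\Omega$ into cubes $Q$ of side between $\delta/2$ and $\delta$. There are functions $\psi^\pm=h^{p+1}\sum_Q\eta_Q\chi_Q^\pm$ with the following properties.*

*(a) The functions $\chi_Q^+,\chi_Q^-$ are smooth and nonnegative, have the same integral, are supported within $C\delta$ of $Q$, and satisfy $|\nabla^j\chi_Q^\pm|\le C_j\delta^{-j}$.*

*(b) $w+\psi^+\ge\Lambda h^{p+1}(\eta-h)$ and $\psi^-\le Chw$. Moreover, $w\le C\delta$ on the supports of $\psi^\pm$.*

*(c) $0\le\eta_Q\le C$ and $\delta^d\sum_Q\eta_Q^2\le C\delta$.*

*Proof.* Let $Z=\{w<\Lambda h^{p+1}\eta\}\cap\{\eta\ge h\}$. If $Q\cap Z=\emptyset$, set $\eta_Q=0$. Otherwise choose $x_Q\in Q\cap Z$ such that $\eta_Q:=\eta(x_Q)\ge\frac12\sup_{Q\cap Z}\eta$. Take $\chi_Q^+=2\Lambda$ on $Q$. The first and last claims of (b) follow.

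*Where to take the mass.* Fix a cube that meets $Z$, and $1\le k\le p+1$ such that $|\nabla^kw(x_Q)|\ge\eta_Q/(p+1)$. Let $P$ be the Taylor polynomial of degree $p+2$ of $y\mapsto w(x_Q+\delta y)$, and let $\mu=\max_{|y|\le2}|P|$. In this proof, $c$ denotes small positive constants. We have $\mu\ge c\delta^{p+1}\eta_Q\ge c\delta^{p+1}h$. On $|y|\le2$, the Taylor remainder and its gradient are therefore bounded by $C\delta^{p+3}\le Ch^{1/3}\mu$. Since $(h/\delta)^{p+1}\le h$, we obtain

$$w(x_Q)\le Ch\mu,\qquad\delta|\nabla w|\le C\mu\ \text{ on }B(x_Q,2\delta). \tag{13}$$

Let $Y$ be a fixed finite subset of the unit ball on which no nonzero polynomial of degree at most $2p+3$ vanishes identically. By compactness, $\max_Y|GP|\ge c\|G\|\|P\|$ for all polynomials $G$ and $P$ of degrees at most $p+1$ and $p+2$, in any fixed norm. Apply this with $G(y)=(y\cdot\nabla)^kw(x_Q)$. We find $y\in Y$ such that $|G(y)|\ge c\eta_Q$ and $|P(y)|\ge c\mu$. As $w\ge0$, this gives $w(x_Q+\delta y)\ge c\mu/2$. By (13), there is a fixed $\varepsilon_0>0$ such that

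$$w(x+\delta y)\ge c\mu/4>2w(x)\qquad\text{for all }x\in B_Q:=B(x_Q,\varepsilon_0\delta). \tag{14}$$

Choose $\chi_Q^-$ as in (a), supported in $B_Q+\delta y$. On this ball, $h^{p+1}\eta_Q\le Ch\mu\le Chw$. The balls have bounded overlap, so $\psi^-\le Chw$.

*Counting the cubes.* Cubes with $\eta_Q\le\delta^{1/2}$ contribute at most $\delta$ to the sum in (c). For the others, $|(y\cdot\nabla)^kw|\ge c\eta_Q-C\delta\ge c\eta_Q/2$ on $B_Q$. By (14), $\eta_Q\le C$ and bounded overlap, they contribute at most

$$C\sum_{y\in Y}\sum_{k=1}^{p+1}\int_\Omega\mathbf 1_{\{w(x+\delta y)>2w(x)\}}\,|(y\cdot\nabla)^kw(x)|\,dx.$$

Replace $x$ by $x+ty$ in each integral and average over $t\in[0,1]$. Lemma 4.3, applied to a fixed multiple of $t\mapsto w(x+ty)$, bounds the result by $C\delta$. ∎

### 4.3. An admissible approximate solution

We say that the flux is *nonsonic* if each $f_i$ either is constant or has a positive derivative on $[m,M]$. Linear fluxes are nonsonic.

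**Lemma 4.5.** *Let $u\in C^\infty(\Omega\times[0,T])$ solve (1) with values in $[m,M]$, and let $u_h^0=I_hu_0$. There is a smooth $v:[0,T]\to\mathcal K$ such that*

$$\|v(0)-u_h^0\|_*+\|v-u\|_{-1}+\|v'+F(v)\|_*\le C\zeta,\qquad\|v-u\|_\infty\le Ch^{p+1},\qquad\|v^{(q+1)}\|_*\le C,$$

*in each of the following cases:*

*(a) $\zeta=h^{p+1}$, and $q$ is any fixed integer;*

*(b) $\zeta=h^{p+2}$ and $q\le p+2$, provided that $p\ge2$ and the flux is nonsonic.*

*For a linear flux, $v$ is defined for all $t\ge0$ and $C$ is independent of $T$.*

*Proof.* For (a), apply Lemma 4.2 to $w=I_hu$. Its residual is $\sum_iE_i(f_i(u))$, which is bounded by Lemma 4.1(a).

For (b), let $a_i=f_i'(u)$ and $\delta=h^{2/3}$. Define the correction

$$z=\sum_iz_i,\qquad z_i=r_i\,a_i^{-1}\partial_i^{p+1}\big(f_i(u)\big),$$

with $z_i=0$ if $f_i$ is constant. Let $X(\cdot,t)$ be the inverse of the flow of the smooth field $\mathbf a=(a_i)$, and let $J=\det\nabla X>0$. Then $u=u_0\circ X$. By the chain rule, at the nodes,

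$$|z|\le C_1h^{p+1}\,\eta\circ X,\qquad\eta=\sum_{k=1}^{p+1}|\nabla^ku_0|.$$

Set $c_0=\min(\frac12,\min J)$ and $\Lambda=C_1/c_0$. Lemma 4.4, applied to $u_0-m$ and to $M-u_0$, gives functions $\psi_m^\pm$ and $\psi_M^\pm$. The function

$$\psi=J\,\big(\psi_m^+-\psi_m^--\psi_M^++\psi_M^-\big)\circ X$$

solves $\partial_t\psi+\nabla\cdot(\mathbf a\psi)=0$. We take $w=I_h(u+\psi)+z$.

*Bounds.* Both $\psi$ and $z$ are $O(h^{p+1})$. At a node where $u\le(m+M)/2$, we thus have $w\le M$, and the terms $\psi_M^\pm\circ X$ vanish. By Lemma 4.4(b),

$$u-m+\psi\ge c_0\,(u_0-m+\psi_m^+)\circ X\ge|z|-C_1h^{p+2}.$$

The other nodes are symmetric. Hence $w$ violates the bounds by at most $C_1h^{p+2}$.

*Size of $\psi$.* The function $\psi$ is a sum of terms of zero mean and size $Ch^{p+1}\eta_Q$, supported in balls of radius $C\delta$ with bounded overlap. Each derivative in space or time costs a factor $\delta^{-1}$. The Poincaré inequality on each ball and Lemma 4.4(c) give

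$$\|\psi\|_{-1}\le Ch^{p+1}\delta^{3/2}=Ch^{p+2},\qquad|\partial_t^l\psi|_{j,h}\le Ch^{p+1}\delta^{1/2-j-l}. \tag{15}$$

The second bound also holds for $a_i\psi$. Since $h=\delta^{3/2}$ and $p\ge2$, Lemma 4.1(a) yields

$$\|\psi-I_h\psi\|+\|E_i(a_i\psi)\|_{-1}\le Ch^{p+1}\delta^{1/2}\big(\delta^{(p+1)/2}+\delta^{p-1}\big)\le Ch^{p+2}.$$

With Lemma 4.1(b), this gives $\|w-u\|_{-1}+\|u_h^0-u_0\|_{-1}\le Ch^{p+2}$. In particular, $|\bar w-\bar u_h^0|\le Ch^{p+2}$. For $q\le p+2$, (15) also gives $\|w^{(q+1)}\|\le C+Ch^{(p-2)/3}\le C$.

*Residual.* At the nodes, $f_i(w)=f_i(u)+a_i(\psi+z)+O(h^{2p+2})$. Up to a term of $\|\cdot\|_*$ norm $O(h^{2p+2})$, the residual $w'+F(w)$ equals

$$\sum_iE_i(a_i\psi)+\sum_i\big(E_i(f_i(u))+B_i(a_iz_i)\big)+\sum_i\Big(z_i'+\sum_{l\ne i}B_l(a_lz_i)\Big).$$

The first sum was bounded above. The other two are $O(h^{p+2})$ in $H^{-1}$ by Lemma 4.1(b). Lemma 4.2 now provides $v$. For a linear flux, $X$ is a translation, so all bounds are uniform in time. ∎

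### 4.4. Smooth and discontinuous solutions

We return to the linear flux and set $\mathcal E^n=u_h^n-u(\cdot,t_n)$.

**Theorem 4.1.** *Let $\mathbf f(u)=\mathbf cu$, let $u_0$ be smooth with values in $[m,M]$, and let $u_h^0=I_hu_0$. For arbitrary time steps, the solution of (5) satisfies*

$$\|\mathcal E^n\|_{-1}+h\|\mathcal E^n\|\le C(1+t_n)\times\begin{cases}h^{p+1}+\Delta t^s&\text{if }p\ge1,\\ h^{p+2}+\Delta t^{\min(s,p+2)}&\text{if }p\ge2.\end{cases}$$

*In particular, if $p\ge2$, $s\ge p+2$ and $\Delta t\le\lambda h$ for any fixed $\lambda$, then*

$$\|\mathcal E^n\|\le C(1+t_n)\,h^{p+1}.$$

*For $p\ge2$ and the backward Euler method, $\|\mathcal E^n\|\le C(1+t_n)(h^{p+1}+\Delta t)$ with no relation between $h$ and $\Delta t$.*

*Proof.* The first estimate follows from Lemma 3.1(c) with $\gamma=0$, Lemma 4.5, Lemma 2.1 and (4).

For $s=1$, let $\tau_n$ be a sum of independent exponential random variables with means $\Delta t_0,\dots,\Delta t_{n-1}$. With $v$ from Lemma 4.5(b), set $v^n=\mathbb E\,v(\tau_n)$. By convexity, $v^n\in\mathcal K$. Integration by parts gives $v^{n+1}-v^n=\Delta t_n\,\mathbb E\,v'(\tau_{n+1})$. Hence

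$$\|(v^{n+1}-v^n)/\Delta t_n+Av^{n+1}\|_*\le Ch^{p+2}.$$

Testing (7) with $v^{n+1}$ gives $\|u_h^{n+1}-v^{n+1}\|_*\le\|u_h^n-v^n\|_*+C\Delta t_nh^{p+2}$. Therefore $\|u_h^n-v^n\|\le C(1+t_n)h^{p+1}$. Finally, $\tau_n$ has mean $t_n$ and variance at most $t_n\Delta t$, so $\|v^n-u(\cdot,t_n)\|\le C(h^{p+1}+t_n\Delta t)$. ∎

**Theorem 4.2.** *Let $\mathbf f(u)=\mathbf cu$, let $u_0\in BV(\Omega)$ have values in $[m,M]$, and let $u_h^0=\Pi u_0$. If $s\ge p$ and $\Delta t\le\lambda h$, then*

$$\|\mathcal E^n\|_{-1}+h\|\mathcal E^n\|\le C(1+t_n)\,h^{3p/(2p+2)}.$$

*Proof.* Let $\delta=h^{p/(p+1)}$, so that $(h/\delta)^p=\delta$. Let $u^\delta$ be the mollification of $u$ by a smooth, even, nonnegative kernel at scale $\delta$. It solves (1) and takes values in $[m,M]$. For bounded functions of bounded variation, the standard estimates are

$$\|u-u^\delta\|_{-1}+\delta\|u-u^\delta\|\le C\delta^{3/2},\qquad|u^\delta|_{k,h}\le C\delta^{1/2-k}\ \ (k\ge1),\qquad\|u_0-\Pi u_0\|_{-1}\le Ch^{3/2}.$$

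Take $w=I_hu^\delta$. Then $\|w-u^\delta\|\le Ch^p\delta^{1/2-p}=C\delta^{3/2}$. By Lemma 4.1(a), $\|w'+Aw\|_{-1}\le C\delta^{3/2}$. Moreover,

$$\|w^{(p+1)}\|_{-1}\le C\big(|u^\delta|_{p,h}+h^p|u^\delta|_{2p+1,h}\big)\le C\delta^{1/2-p},$$

so $\Delta t^p\|w^{(p+1)}\|_{-1}\le C\delta^{3/2}$. Apply Lemma 4.2 with $\zeta=C\delta^{3/2}$, then Lemma 3.1(c) with $q=p$, and (4). ∎

The $L^2$ order in Theorem 4.2 is $\frac12-\frac3{2p+2}$. It exceeds the order $\frac14$ of the first-order upwind scheme for $p\ge6$. It tends to the order $\frac12$ of the best approximation of a jump.

## 5. Nonlinear fluxes and variable coefficients

When some $f_i'$ takes negative values, $B_i$ is no longer an upwind derivative. We then add a linear high-order dissipation. In (5a) and in $F$, we replace $f_i(v)$ by

$$f_i(v)+\alpha H_iv,\qquad H_i=h^{2p+1}B_i^*(B_iB_i^*)^p,\qquad\alpha\ge0. \tag{16}$$

Theorem 3.1(a) is unchanged, apart from the wider stencil. The operator $H_i$ is local, is bounded in the maximum norm, and annihilates polynomials of degree $p$. Hence $H_iI_hu=O(h^{p+1})$ for smooth $u$, and Lemmas 4.2 and 4.5(a) remain valid.

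**Lemma 5.1.** *There is a constant $C_2$ with the following property. If $\mathbf a$ is Lipschitz and $\alpha\ge C_2\max_{i,x}\max(-a_i(x),0)$, then*

$$\Big\langle\sum_iB_i(a_ie+\alpha H_ie),\,e\Big\rangle_*\ge-C\|\nabla\mathbf a\|_\infty\|e\|_*^2\qquad\forall e\in V_h^0.$$

*Proof.* Write $e=L\phi$ and $g_l=B_l^*\phi$. Then $\|e\|_*^2=\sum_l\|g_l\|_h^2$ and $B_l^*g_i=B_i^*g_l$. The left side equals $\sum_{i,l}((a_i+\alpha H_i)B_lg_l,g_i)_h$. By (P3) and (P2), up to errors bounded by $C\|\nabla\mathbf a\|_\infty\|e\|_*^2$,

$$(a_iB_lg_l,g_i)_h\simeq(g_l,a_iB_l^*g_i)_h=(g_l,a_iB_i^*g_l)_h\simeq\tfrac12\big(a_i[g_l],[g_l]\big)_i.$$

This proves the lemma when all $a_i\ge0$.

Next, $(H_iB_lg_l,g_i)_h$ equals $(H_iB_ig_l,g_l)_h$ if $l=i$, and $(B_iH_ig_l,g_l)_h$ if $l\ne i$. In both cases it is $h^{2p+1}\|G_{p+1}\cdots G_1g_l\|_h^2$, where the $G_k$ alternate between $B_i$ and $B_i^*$. It remains to prove that

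$$([g],[g])_i\le Ch^{2p+1}\|G_{p+1}\cdots G_1g\|_h^2. \tag{17}$$

It suffices to work on one line of nodes. For each face, take the squared $L^2$ distance, on the two adjacent cells, from $g$ to polynomials of degree less than $k$. Let $N_k(g)^2$ be the sum over the faces, so that $N_0(g)^2=2\|g\|^2$. For $G\in\{B,B^*\}$ and $0\le k\le p$, we have $N_{k+1}(g)\le ChN_k(Gg)$. To see this, subtract from $g$ a suitably signed primitive of the best approximation of $Gg$, and apply (P4) and the Poincaré inequality. The sum of the squared jumps is at most $Ch^{-1}N_{p+1}(g)^2$, and (17) follows. ∎

For a flux $\mathbf a(x,t)u$ that is Lipschitz in $x$, Lemma 5.1 is exactly (8). The scheme is then uniquely solvable for $\Delta t$ below a threshold independent of $h$, and it is stable by Lemma 3.1(b). For nonlinear fluxes, we obtain the following result.

**Theorem 5.1.** *Let $u\in C^\infty(\Omega\times[0,T])$ solve (1) with values in $[m,M]$. Let $u_h^0=I_hu_0$, and let $\Delta t\le\lambda h$ for any fixed $\lambda$. Assume one of the following.*

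*(a) The flux is nonsonic, $\alpha=0$, $p\ge2$, $p>d/2$ and $s\ge p+2$. Set $k=p+1$.*

*(b) The flux is arbitrary, $\alpha\ge C_2\max_i\max_{[m,M]}|f_i'|$ is fixed, $p>1+d/2$ and $s\ge p+1$. Set $k=p$.*

*For small $h$, the scheme has exactly one solution whose stages stay within $h$ of $u$ at the nodes. It satisfies $\|u_h^n-u(\cdot,t_n)\|\le Ch^k$ for $t_n\le T$. If $\lambda$ is below a threshold independent of $h$, there is no other solution.*

*Proof.* Let $a_i=f_i'(u)$, and let $\mathcal T$ truncate each nodal value to $[u-h,u+h]$. Define $\tilde F(t,\cdot)$ by replacing $f_i(v)$ with $\tilde f_i(v)=f_i(\mathcal Tv)+a_i(v-\mathcal Tv)$. At the nodes,

$$\tilde f_i(v)-\tilde f_i(w)=a_i(v-w)+O(h|v-w|).$$

Lemma 5.1 and $h\|e\|\le C\|e\|_*$ show that $\tilde F$ satisfies (8) with $\gamma=-C$. The modified scheme is thus uniquely solvable for small $h$.

The function $v$ of Lemma 4.5 stays within $h$ of $u$, so $\tilde F(t,v)=F(v)$. Lemma 3.1(c) gives $\|U_j-v(t_{n,j})\|_*\le Ch^{k+1}$ for the modified scheme. Hence its stages have an $L^2$ error $O(h^k)$ and a nodal error $O(h^{k-d/2})=o(h)$. The truncation is therefore inactive, and they solve the original scheme. Conversely, any solution that stays within $h$ of $u$ solves the modified scheme.

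Finally, $F$ itself satisfies (8) with $\gamma=-C/h$. Lemma 3.1(a) gives the last claim. ∎

## 6. Unstructured grids and steady states

On a general grid there are no commuting directional derivatives, but the advection operator commutes with itself. We use it in their place. Let $\Omega$ be a bounded polyhedron, and consider

$$\partial_tu+\nabla\cdot(\mathbf cu)+\sigma u=S\ \text{ in }\Omega,\qquad u=g\ \text{ on the inflow boundary }\Gamma_-, \tag{18}$$

where $\mathbf c(x)$ is Lipschitz and $\sigma\ge0$ is constant. We assume that there is a Lipschitz weight $\Phi\ge1$ such that

$$\Phi\,\nabla\cdot\mathbf c-\mathbf c\cdot\nabla\Phi\ge\gamma_0>0.$$

For constant $\mathbf c\ne0$, one may take $\Phi=\text{const}-\mathbf c\cdot x$. The value $M=+\infty$ is now allowed.

### 6.1. Space-time discretization

Let $V_h$ consist of the piecewise polynomials of total degree at most $p$ on a shape-regular, quasi-uniform simplicial grid. Define $K_h$ and $I_h$ with the Lagrange nodes, and let $P_h$ be the $L^2$ projection. The upwind DG operator $A$ and the data $b(t)\in V_h$ are given, for $y\in V_h$, by

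$$(Aw,y)=a(w,y)=\sum_\kappa\int_\kappa\nabla\cdot(\mathbf cw)\,y+\sum_\kappa\int_{\partial\kappa^-}|\mathbf c\cdot\mathbf n|\,(w-w^{\rm up})\,y,\qquad(b,y)=\int_\Omega Sy+\int_{\Gamma_-}|\mathbf c\cdot\mathbf n|\,gy.$$

Here $\partial\kappa^-$ is the inflow boundary of $\kappa$, and $w^{\rm up}$ is the upwind trace, taken as zero on $\Gamma_-$.

Equip $V_h$ with the product $(v,w)_\Phi=\int\Phi vw$. The adjoint $A^\dagger$ for this product again couples only neighboring cells. The scheme is (6) with $L=AA^\dagger$ and $F(t,v)=Av+\sigma v-b(t)$:

$$\frac{U'(\theta_j)}{\Delta t_n}+A\big(U_j+A^\dagger\pi_j\big)+\sigma U_j=b(t_{n,j}),\qquad U_j\in K_h,\qquad(\pi_j,v-U_j)_\Phi\le0\quad\forall v\in K_h. \tag{19}$$

The DG fluxes are evaluated at $U_j+A^\dagger\pi_j$, so the scheme is locally conservative. The multiplier vanishes in every cell with no node at a bound.

### 6.2. Contraction and convergence to the steady state

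Set $|w|_{\mathbf c}^2=\sum_{\rm faces}\int|\mathbf c\cdot\mathbf n|[w]^2$, with $[w]=w$ on $\partial\Omega$. The next lemma is classical [28,29]; we include the short proof.

**Lemma 6.1.** *For small $h$, there is $\gamma>0$ independent of $h$ such that $(Aw,w)_\Phi\ge\gamma(\|w\|_\Phi^2+|w|_{\mathbf c}^2)$ on $V_h$. If $u$ is smooth and $R_hu\in V_h$ satisfies $a(u-R_hu,y)=0$ for all $y\in V_h$, then $\|u-R_hu\|\le Ch^{p+1/2}$.*

*Proof.* Integration by parts gives $a(w,\Phi w)\ge\frac12\gamma_0\|w\|^2+\frac12|w|_{\mathbf c}^2$. The function $\rho=P_h(\Phi w)-\Phi w$ satisfies $\|\rho\|_\kappa+h^{1/2}\|\rho\|_{\partial\kappa}\le Ch\|w\|_\kappa$. On $\kappa$, it is orthogonal to $\mathbf c_\kappa\cdot\nabla w$, where $\mathbf c_\kappa$ is the cell average of $\mathbf c$. Hence $|a(w,\rho)|\le Ch\|w\|^2+Ch^{1/2}|w|_{\mathbf c}\|w\|$. Since $(Aw,w)_\Phi=a(w,\Phi w)+a(w,\rho)$, the first claim follows.

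Integration by parts and the same orthogonality give $|a(u-P_hu,y)|\le Ch^{p+1/2}(\|y\|+|y|_{\mathbf c})$ for $y\in V_h$. Take $w=R_hu-P_hu$ and $y=P_h(\Phi w)$, and use $\|y\|+|y|_{\mathbf c}\le C(\|w\|+|w|_{\mathbf c})$. ∎

Thus $A$ and $L$ are invertible, $\mathcal K=K_h$, and $\|e\|_*=\|A^{-1}e\|_\Phi$. The lemma and the inverse inequality give $\|e\|_*\le C\|e\|\le Ch^{-1}\|e\|_*$.

**Theorem 6.1.** *Let $p,s\ge1$, let $h$ be small, and let the time steps be arbitrary.*

*(a) The scheme (19) has unique stages. The difference $e^n$ of any two solutions satisfies $(1+2b_s\gamma\Delta t_n)\|e^{n+1}\|_*^2\le\|e^n\|_*^2$.*

*(b) If $S$ and $g$ do not depend on time, there is a unique steady state $u_h^\infty\in K_h$. It is independent of $s$ and of the time steps. For time steps bounded from below, every solution converges to it geometrically, at a rate independent of $h$.*

*(c) Let $u$ be a smooth solution of (18) with values in $[m,M]$ and bounded derivatives, and let $u_h^0=I_hu_0$. Uniformly in $n$,*

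$$\|u_h^n-I_hu(\cdot,t_n)\|_*+h\|u_h^n-u(\cdot,t_n)\|\le C\big(h^{p+1/2}+\Delta t^s\big).$$

*If $u$ is steady, then $\|u-u_h^\infty\|\le Ch^{p-1/2}$.*

*Proof.* With $w=A^{-1}e$, we have

$$\langle Ae,e\rangle_*=(Aw,w)_\Phi\ge\gamma\|w\|_\Phi^2=\gamma\|e\|_*^2.$$

So (8) holds with $\gamma>0$, and (a) follows from Lemma 3.1.

By strong monotonicity, there is a unique $u_h^\infty\in K_h$ such that $\langle F(u_h^\infty),v-u_h^\infty\rangle_*\ge0$ for all $v\in K_h$. The constant polynomial $U=u_h^\infty$ solves (7) for every $s$ and $\Delta t_n$. Now (a) gives (b).

For (c), consistency gives $AR_hu=b-P_h(\partial_tu+\sigma u)$. The residual of $v=I_hu\in K_h$ is therefore

$$v'+F(t,v)=(I_h-P_h)(\partial_tu+\sigma u)+A(I_hu-R_hu).$$

Its $\|\cdot\|_*$ norm is $O(h^{p+1/2})$ by Lemma 6.1. Apply the last estimate of Lemma 3.1(c). If $u$ is steady, the term $\Delta t^s$ is absent, and we let $n\to\infty$. ∎

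**Remark 6.1 (Other linear equations).** Parts (a) and (b) use only the coercivity of $A$ and the convexity of $K_h$. They hold for any coercive linear discretization and any nonempty closed convex admissible set. This includes coercive discretizations of advection-diffusion equations and of Friedrichs systems.

## 7. Concluding remarks

For linear advection, local conservation, the maximum principle, unique solvability and contraction are compatible with arbitrary order in space and time, without any restriction on the time step. The constraint must be imposed in a norm in which it produces a flux and in which the high-order operator is monotone. On Cartesian grids, the resulting DGSEM keeps the optimal order $p+1$ for $p\ge2$, even when the solution touches its bounds.

Several questions are left open. For nonlinear fluxes, existence, conservation and the bounds hold unconditionally, but the error estimates concern smooth solutions, and uniqueness at large CFL numbers is proved only near such a solution. We prove neither a discrete entropy inequality nor convergence after shocks form. On unstructured grids, the $L^2$ estimate is one order below that of the unconstrained DG method, and we do not know whether this loss is real. Finally, the cost of the iteration in section 3.4 remains to be assessed by numerical experiments.
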